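\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cBH}{\mathcal B(\mathcal H)}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{\mathrm{II}_1}

\begin{document}

\title[Products of quasi-nilpotent operators in factors]
{In an infinite-dimensional factor every product of quasi-nilpotent operators is a product of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the products of two quasi-nilpotent operators in every infinite-dimensional von Neumann factor. In a factor of type $\II$ they are exactly the operators whose Fuglede--Kadison determinant is zero. In a properly infinite von Neumann algebra they are the operators $T$ for which the spectral projections of $|T|$ and $|T^*|$ corresponding to each interval $[0,\e]$, $\e>0$, are equivalent to the identity. In the latter case both quasi-nilpotent operators can be taken of norm $\|T\|^{1/2}$, with powers decaying at any prescribed rate. This puts the theorem of Drnov\v{s}ek, M\"uller and Novak in an optimal quantitative form and frees it from separability. We also characterize the products of two nilpotent operators.
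\end{abstract}

\maketitle

\section{Introduction}

In what follows $\cM$ is a von Neumann algebra with identity $I$, acting on a complex Hilbert space $\cH$ of any dimension. All operators, including the terms of a factorization, are understood to belong to $\cM$. For an operator $X$ we write $\rho(X)$ for its spectral radius, $l(X)$ for the projection onto the closure of its range, and $E_X(t)$ for the spectral projection of $|X|=(X^*X)^{1/2}$ corresponding to $[0,t]$. The symbols $\sim$ and $\precsim$ refer to the Murray--von Neumann comparison of projections, for which our reference is \cite[Chapters 6 and 8]{KR}. We often use that the spectrum of a finite triangular operator matrix is contained in the union of the spectra of its diagonal entries.

If $\cM$ is a factor of type $\II$, then $\tau$ denotes its tracial state, and
$$\Delta(X)=\exp\int_{[0,\infty)}\log t\; d\tau(E_X(t))$$
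is the Fuglede--Kadison determinant \cite{FK}. It is multiplicative on $\cM$, and $\Delta(X)\le\|X\|$.

The study of products of quasi-nilpotent operators goes back to Fong and Sourour \cite{FS}. They gave a necessary condition and a sufficient one, and they wrote every compact operator as a product of two compact quasi-nilpotent operators. The gap between their conditions was closed by Drnov\v{s}ek, M\"uller and Novak \cite[Theorem 2.3]{DMN}.

\begin{theorem}\label{old}
For a separable infinite-dimensional space $\cH$, the products of two quasi-nilpotent operators in $\cBH$ are precisely the operators that are not semi-Fredholm.
\end{theorem}

For matrices the answer is also known: every singular matrix, except for a non-zero nilpotent one of order $2$, is a product of two nilpotent matrices (Wu \cite{Wu}; see also Sourour and Tang \cite{ST}). These results cover the factors of type I with separable predual, and we know of no result for other factors. Moreover, the proof of Theorem \ref{old} passes through a similarity and gives no estimate of the norms. The nearest quantitative statement seems to be \cite[Proposition 2]{FS}, by which a positive non-Fredholm operator has the form $QQ^*$ with $Q$ quasi-nilpotent.

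In Section 2 we treat all properly infinite algebras and obtain factorizations $T=Q_1Q_2$ with $|Q_1^*|=|T^*|^{1-\theta}$ and $|Q_2|=|T|^\theta$. For $\cBH$ this gives the best possible bounds in the operator norm and in the Schatten norms. Sections 3 and 4 show that in a factor of type $\II$ the equality $\Delta(T)=0$ is necessary and sufficient. Here, for injective $T$, we do not obtain a bound in terms of $\|T\|$. Section 5 deals with nilpotent operators, where the optimal norms are attained in both settings.

Factoring by means of Schur complements and triangular matrices is an idea of Sourour \cite{So}. In Section 4 we also need the following theorem of Wen, Fang and Yao \cite[Theorem 1.1]{WFY}.

\begin{theorem}\label{wfy}
For operators $X_1,\dots,X_n$ in a factor of type $\II$ there is a partition of $I$ into finitely many non-zero projections $p$, each of which satisfies $pX_ip=\tau(X_i)p$ for all $i$.
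\end{theorem}

\section{Products in properly infinite algebras}

In this section $\cM$ is properly infinite. By Kaplansky's formula, the supremum of a sequence of projections $P_n$ is an orthogonal sum of projections $P_n'\precsim P_n$. Hence
\begin{equation}\label{join}
\bigvee P_n\precsim\sum R_n\quad\text{if $P_n\precsim R_n$ and the $R_n$ are mutually orthogonal.}
\end{equation}

\begin{lemma}\label{big}
If $P_1\vee\dots\vee P_n=I$ and $P_i\precsim P$ for all $i$, then $P\sim I$.
\end{lemma}

\begin{proof}
If $z$ is a central projection and $zP$ is finite, then $z=\bigvee zP_i$ is finite, and so $z=0$. Thus $P$ is properly infinite, and it is a sum of $n$ orthogonal projections equivalent to $P$. Now \eqref{join} gives $I\precsim P$.
\end{proof}

The lemma yields the necessary condition.

\begin{proposition}\label{nec}
If $T$ is a finite product of quasi-nilpotent operators, then $E_T(\e)\sim I\sim E_{T^*}(\e)$ for all $\e>0$.
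\end{proposition}

\begin{proof}
Write $T=XQ$ with $Q$ quasi-nilpotent. Take $\delta>0$ with $\delta\|X\|\le\e$, put $P=E_Q(\delta)$, and choose $n$ with $\|Q^n\|<\delta^n$. If $PQ^k\xi=0$ for $0\le k<n$, then $\|Q^n\xi\|\ge\delta^n\|\xi\|$, whence $\xi=0$. So the projections $l(Q^{*k}P)\precsim P$, $0\le k<n$, have supremum $I$, and $P\sim I$ by Lemma \ref{big}. As $\|TP\|\le\e$, we have $P\wedge(I-E_T(\e))=0$, and therefore $P\precsim E_T(\e)$. The same argument applies to $T^*$.
\end{proof}

The next two results replace the inductive choice of orthonormal vectors, which is not available in a general algebra.

\begin{lemma}\label{small}
For every operator $X$, normal state $\varphi$ and $\e>0$ there is an isometry $V$ with $\varphi(l(XV))<\e$.
\end{lemma}

\begin{proof}
Let $X=U|X|$ be the polar decomposition and $\psi=\varphi(U\cdot U^*)$. Choose $\delta>0$ such that $p_0=E_X(\delta)-E_X(0)$ satisfies $\psi(p_0)<\e/2$, and put $p=I-E_X(\delta)$. By the comparison theorem and Lemma \ref{big}, there is a central projection $z$ with $zp\sim z$ and $(I-z)(I-p)\sim I-z$. Splitting $zp$ into infinitely many projections equivalent to $z$, we find $r\le zp$ with $r\sim z$ and $\psi(r)<\e/2$. Since $|X|p$ is invertible in $p\cM p$, the projection $s=l((|X|p)^{-1}r)\le zp$ is defined, and $s\sim z$. Let $V$ be an isometry with range projection $s+(I-z)(I-p)$. Then $l(XV)\le U(r+p_0)U^*$.
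\end{proof}

\begin{proposition}\label{sep}
Let $X_1,\dots,X_d$ be operators, and let $P_1,P_2,\dots$ be projections equivalent to $I$. Then there are isometries $V_k$ with mutually orthogonal ranges such that $l(V_k)\le P_k$ and $V_k^*X_iV_m=0$ for all $i$ and all $k\ne m$.
\end{proposition}

\begin{proof}
We may suppose that the set $\{X_i\}$ is self-adjoint and contains $I$. Replace $\cM$ by the algebra generated by the $X_i$, by isometries onto the $P_k$, and by two isometries with orthogonal ranges. This algebra is properly infinite and has separable cyclic subspaces, so it is a direct sum of algebras with faithful normal states. Working in each summand, we may assume that $\cM$ has a faithful normal state $\varphi$.

Fix a sequence $k(n)$ taking every positive integer value infinitely often. We construct isometries $Y_n$ and projections $e_n$. At step $n$, start with $e_n=I$ and an isometry $Y_n$ onto $P_{k(n)}$, and run through the pairs $(j,i)$ with $j<n$ and $i\le d$. For each pair, Lemma \ref{small} gives an isometry $V$ such that $r=l(e_jY_j^*X_iY_nV)\le e_j$ satisfies $\varphi(r)<2^{-n}/d$. Replace $Y_n$ by $Y_nV$ and $e_j$ by $e_j-r$. After this $e_jY_j^*X_iY_n=0$, and later replacements preserve this equality.

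Each $Y_n$ is changed only at step $n$, while each $e_j$ decreases to a projection, again denoted by $e_j$, with $\varphi(I-e_j)\le2^{-j}$. We have $(Y_je_j)^*X_i(Y_ne_n)=0$ for $j\ne n$. In particular,
$$R_k=\sum_{k(n)=k}Y_ne_nY_n^*$$
is a projection under $P_k$, and $R_kX_iR_m=0$ for $k\ne m$. Since $\varphi$ is faithful, $\bigvee_{k(n)=k}e_n=I$. Thus $R_k\sim I$ by \eqref{join}, and we let $V_k$ be an isometry onto $R_k$.
\end{proof}

We are ready for the first of our two main theorems.

\begin{theorem}\label{inf}
For an operator $T$ in a properly infinite von Neumann algebra the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is a product of two quasi-nilpotent operators.
\item[(b)] $T$ is a finite product of quasi-nilpotent operators.
\item[(c)] $E_T(\e)\sim I\sim E_{T^*}(\e)$ for all $\e>0$.
\end{enumerate}
In this case, for any $\theta\in(0,1)$ and any positive numbers $a_3,a_4,\dots$ there are quasi-nilpotent operators $Q_1$ and $Q_2$ such that $T=Q_1Q_2$,
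\begin{equation}\label{moduli}
|Q_1^*|=|T^*|^{1-\theta},\qquad |Q_2|=|T|^{\theta},
\end{equation}
and $\|Q_i^n\|\le a_n$ for $i=1,2$ and all $n\ge3$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{nec}, it is enough to derive the last assertion from (c). We may assume that $\|T\|\le1$ and that $a_n$ decreases with $a_n\le n^{-n}$. Let $T=U|T|$, and put
$$B_1=|T|^\theta,\qquad B_2=|T|^{1-\theta}U^*.$$
Then $T=B_2^*B_1$ and $|B_2|=|T^*|^{1-\theta}$. Let $P_k=E_{B_1}(a_{k+2})$ for odd $k$ and $P_k=E_{B_2}(a_{k+2})$ for even $k$. By (c), $P_k\sim I$.

Apply Proposition \ref{sep} to the four operators $B_i^*B_j$. The projections
$$G_{k+1}=l(B_1V_k)\vee l(B_2V_k),\qquad k\ge1,$$
are mutually orthogonal. Put $G_1=I-\sum_{k\ge2}G_k$ and $W=\sum_{k\ge1}V_kG_k$. Then $W$ is an isometry, and
$$B_iWG_k=G_{k+1}B_iV_kG_k .$$
So both $B_1W$ and $B_2W$ are weighted shifts with respect to $\{G_k\}$. Their weights are contractions, and the $k$-th weight of $B_iW$ has norm at most $a_{k+2}$ if $k\equiv i\pmod 2$. For $n\ge3$, any $n-1$ consecutive indices include such a $k$ with $k\ge n-2$. Consequently
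$$\|(WB_i)^n\|\le\|(B_iW)^{n-1}\|\le a_n .$$
The operators $Q_1=(WB_2)^*$ and $Q_2=WB_1$ have all the required properties.
\end{proof}

For $\cM=\cBH$, condition (c) says that the spectral subspaces in question have dimension $\dim\cH$. If $\cH$ is separable, this means that $T$ is not semi-Fredholm, and we get the following sharpening of Theorem \ref{old}.

\begin{corollary}
Let $\cH$ be separable and infinite-dimensional.
\begin{enumerate}
\item[(a)] If $T\in\cBH$ is not semi-Fredholm, then it is a product of two quasi-nilpotent operators of norm $\|T\|^{1/2}$.
\item[(b)] If $p,q,r\in(0,\infty)$, $1/p=1/q+1/r$ and $T$ is in the Schatten class $\mathcal S_p$, then $T=Q_1Q_2$ with quasi-nilpotent $Q_1\in\mathcal S_q$ and $Q_2\in\mathcal S_r$ satisfying $\|Q_1\|_q\|Q_2\|_r=\|T\|_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\theta=1/2$ and $\theta=p/r$, respectively, in \eqref{moduli}.
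\end{proof}

By H\"older's inequality, these bounds cannot be lowered. Nor can the estimate of the powers in Theorem \ref{inf} be extended to $n=2$. Indeed, let $T$ be a partial isometry from $P\sim I$ onto $I-P$. If $T=Q_1Q_2$ and \eqref{moduli} holds, then $Q_1$ and $Q_2$ are partial isometries with $R:=Q_2Q_2^*=Q_1^*Q_1$, so that
$$\|Q_1^2\|^2+\|Q_2^2\|^2=\|(I-P)R\|^2+\|PR\|^2\ge1.$$

\section{Operators with a thin direct summand}

In this section and the next one, $\cM$ is a factor of type $\II$. An operator \emph{on} a projection $P$ is an element of $P\cM P$, and $\oplus$ denotes the sum of operators on orthogonal projections. Recall that the partial isometry in a polar decomposition can be extended to a unitary, and that an element of $P'\cM P$ vanishes on a subprojection of $P$ of trace at least $\tau(P)-\tau(P')$.

We call an operator $K$ on $P\ne0$ \emph{thin} if $K=\sum_j\kappa_jP_j$, where $\{P_j\}$ is a countable partition of $P$, all $\kappa_j$ are positive, and
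$$\sum_j\tau(P_j)\log\kappa_j=-\infty.$$
Distributions of operators on $P$ are taken with respect to $\tau/\tau(P)$. By cutting all $P_j$ in the same proportions, we can write $K$ as a countable direct sum of thin operators with the same distribution as $K$, the relative traces of their supports being prescribed arbitrarily.

Our aim is to factor $S\oplus K$ for every $S$ and every thin $K$. The first lemma uses the familiar weighted shifts over the dyadic odometer.

\begin{lemma}\label{odo}
Let $K=\sum\kappa_jP_j$ be a thin contraction on $P$. There are a unitary $W$ on $P$ and numbers $\beta_N\to0$, the latter depending only on the distribution of $K$, such that
$$\|(W^{\pm1}X)^{2^N}\|\le\beta_N^{2^N}$$
whenever $X=\sum x_jP_j$ with $|x_j|^2\le\kappa_j$. In particular, $K$ is the product of the quasi-nilpotent contractions $K^{1/2}W^*$ and $WK^{1/2}$.
\end{lemma}

\begin{proof}
Let $h:[0,1)\to(0,1]$ be the decreasing rearrangement of $K$, and let $h_m=h(1-2^{-m})$ for $m\ge0$. Then
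$$\sum_{m\ge1}2^{-m}\log h_m\le\int_0^1\log h=-\infty.$$
Let $\Omega$ be the group of $2$-adic integers with Haar measure, and let $\Omega_m$ consist of the elements divisible by $2^m$ but not by $2^{m+1}$. Its measure is $2^{-m-1}$, the length of $[1-2^{-m},1-2^{-m-1})$. Hence there is a measurable partition $\{A_j\}$ of $\Omega$ such that $A_j$ has measure $\tau(P_j)/\tau(P)$ and $\sum\kappa_j\chi_{A_j}\le h_m$ almost everywhere on $\Omega_m$.

The crossed product of $L^\infty(\Omega)$ by the translation $\omega\mapsto\omega+1$ is the hyperfinite factor of type $\II$, so it embeds unitally in $P\cM P$. After a unitary conjugation of the embedding we have $\chi_{A_j}=P_j$ for all $j$. Let $W$ be the unitary implementing the translation. Among $2^N$ consecutive translates of a point, exactly $2^{N-m-1}$ lie in $\Omega_m$ for each $m<N$. So the estimate holds with $\beta_N=\prod_{m<N}h_m^{2^{-m-2}}$.
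\end{proof}

By an \emph{LDR decomposition} with respect to a finite ordered partition of a projection we mean a product $LDR$ in which $D$ is block diagonal, $L$ is lower triangular, $R$ is upper triangular, and the diagonal blocks of $L$ and $R$ are identities.

Suppose that $X$ is an operator on $f=f_1+\dots+f_N$ with $\|X-f\|\le\eta\le1/4$. The Schur complement of any leading block differs from the complementary compression of $X$ by at most $\eta^2/(1-\eta)\le 2\eta^2$. Therefore Gaussian elimination gives an LDR decomposition of $X$ whose diagonal blocks $D^{(i)}$ and triangular parts satisfy
\begin{equation}\label{gauss}
\begin{gathered}
D^{(1)}=f_1Xf_1,\qquad \|D^{(i)}-f_iXf_i\|\le2\eta^2,\\
\|L-f\|\le4N\eta,\qquad\|R-f\|\le4N\eta .
\end{gathered}
\end{equation}
We say that an operator $X$ on $f$ is \emph{$\eta$-scalar} if $\|X-\lambda f\|\le\eta|\lambda|$ for some $\lambda\ne0$.

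\begin{lemma}\label{half}
Let $X$ be an $\eta$-scalar operator on $f$, where $\eta\le1/100$. Then $X$ has an LDR decomposition in which the first block of $D$ is scalar and acts on a projection of trace $\tau(f)/4$, the other blocks are $\eta/2$-scalar, and
$$\|L-f\|\le260\eta,\quad\|R-f\|\le260\eta,\quad\|D-X\|\le4\eta\|X\|.$$
\end{lemma}

\begin{proof}
We first observe that a self-adjoint operator $A$ on $f$ has a scalar compression to some projection of trace $\tau(f)/2$. Subtracting a median, we may write $A=A_+-A_-$, where $A_\pm$ are positive operators on orthogonal projections $f_\pm$ of trace $\tau(f)/2$. Let $v$ be a partial isometry from $f_-$ onto $f_+$. The operator $A_+^{1/2}-vA_-^{1/2}\in f_+\cM f$ vanishes on a subprojection of $f$ of trace $\tau(f)/2$. The quadratic form of $A$ is zero there, which proves the observation.

Now assume, as we may, that $\|X-f\|\le\eta$. Using the observation for $\operatorname{Re}X$ and then for the compression of $\operatorname{Im}X$, we get $f_1\le f$ of trace $\tau(f)/4$ with $f_1Xf_1$ scalar. Cut $f-f_1$ by the spectral projections of the compression of $\operatorname{Re}X$ for eight intervals of length $\eta/4$. Cut each piece in the same way by means of $\operatorname{Im}X$. We obtain at most $64$ projections $f_i$, $i\ge2$, with $\|f_iXf_i-\lambda_if_i\|\le\eta/4$ and $|\lambda_i|\ge1-\eta$. Since $\eta/4+2\eta^2\le(1-\eta)\eta/2$, the assertions follow from \eqref{gauss}.
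\end{proof}

Iterating this lemma, we can handle invertible operators with a uniform bound.

\begin{proposition}\label{well}
For every $\Lambda\ge1$ there is a constant $C$ with the following property. Let $J$ be an invertible contraction on $P$ with $\|J^{-1}\|\le\Lambda$, and let $K$ be a thin contraction on a projection $P'$ orthogonal to $P$. Then $J\oplus K$ is a product of two quasi-nilpotent operators of norm at most $C$.
\end{proposition}

\begin{proof}
The case $P=0$ is Lemma \ref{odo}, so let $P\neq0$. Put $\eta=1/100$. In this proof, ``bounded'' means bounded in terms of $\Lambda$ alone.

We first find a partition $\cE_0$ of $P$ and a decomposition $J=L_0D_0R_0$ with bounded terms in which all blocks of $D_0$ are $\eta$-scalar. Write $J=V|J|$. Partition $P$ into boundedly many spectral projections of $V$, on each of which the corresponding part $V_k$ of $V$ is within $\eta/4$ of a unimodular scalar. The block Cholesky decomposition has the form $|J|=R^*(\bigoplus H_k)R$, where the spectra of the Schur complements $H_k$ lie in $[1/\Lambda,1]$. In particular, $\|R\|^2\le\Lambda$. As $V$ is block diagonal,
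$$J=(VR^*V^*)\Bigl(\bigoplus V_kH_k\Bigr)R$$
is an LDR decomposition. Cut the $k$-th projection into boundedly many spectral projections of $H_k$, on each of which $H_k$ is $\eta/4$-scalar. By \eqref{gauss}, $V_k=L'D'R'$ with bounded terms and $\eta/2$-scalar blocks. Then
$$V_kH_k=L'(D'H_k)(H_k^{-1}R'H_k)$$
is an LDR decomposition with $\eta$-scalar blocks. Substituting it above, we obtain $\cE_0$, $L_0$, $D_0$ and $R_0$.

Apply Lemma \ref{half} to every block of $D_0$. Set aside the scalar first blocks so obtained, apply the lemma to all the others, and continue. This produces successive refinements $\cE_n$ of $\cE_0$ and LDR decompositions $J=L_nD_nR_n$ with
$$L_{n+1}=L_nL_n',\qquad R_{n+1}=R_n'R_n .$$
Here $L_n'$ and $R_n'$ are block diagonal with respect to $\cE_n$ and within $260\eta2^{-n}$ of $P$, while $\|D_{n+1}-D_n\|\le4\eta2^{-n}\|D_n\|$. Thus $L_n$, $D_n$ and $R_n$ converge in norm to bounded operators $L$, $D$ and $R$ with $J=LDR$. With respect to $\cE_n$, the operator $L$ is lower and $R$ is upper triangular. Their diagonal parts $L_n'L_{n+1}'\cdots$ and $\cdots R_{n+1}'R_n'$ tend to $P$ in norm as $n\to\infty$.

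The blocks not set aside after $n$ steps have total trace $(3/4)^n\tau(P)$. Hence the projections $e_k$ which are set aside have sum $P$, every member of $\cE_n$ is a sum of some of them, and $D=\sum d_ke_k$ with scalars $d_k$.

Split $K=\bigoplus K_k$, where $K_k$ has the distribution of $K$ and acts on a projection $e_k'$ of trace proportional to $\tau(e_k)$. The thin contractions $e_k\oplus K_k$ have a common distribution. Let $W$ be the direct sum of the unitaries given for them by Lemma \ref{odo}, and let $X=(\sum d_k^{1/2}e_k)\oplus K^{1/2}$. The estimate in that lemma is uniform in $k$, so $Z_1=XW^*$ and $Z_2=WX$ are quasi-nilpotent. They commute with all $e_k+e_k'$, and $Z_1Z_2=D\oplus K$. Therefore $J\oplus K=Q_1Q_2$ with the bounded operators
$$Q_1=(L\oplus P')Z_1,\qquad Q_2=Z_2(R\oplus P').$$
Enlarge the members of $\cE_n$ by replacing each $e_k$ with $e_k+e_k'$. With respect to the resulting finite partition, $Q_i$ is triangular, and its diagonal part tends to $Z_i$ in norm as $n\to\infty$. By the upper semicontinuity of the spectral radius, $\rho(Q_i)=0$.
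\end{proof}

A general operator will be treated one scale of singular values at a time. From now on $\Lambda=3\cdot2^{10}$.

\begin{lemma}\label{scale}
Let $S$ be an operator on $P$ with $\|S\|\le t$. Then
$$S=X^{-1}L(J\oplus S')RX,$$
where $L(J\oplus S')R$ is an LDR decomposition with respect to some partition $P=p+q$ (a zero member being allowed), and
$$\|J\|\le t,\quad\|J^{-1}\|\le\Lambda/t,\quad\|S'\|\le2^{-10}t,$$
$$\|X^{\pm1}\|\le2,\quad\|L\|\le2,\quad\|R\|\le4.$$
\end{lemma}

\begin{proof}
Let $q=PE_S(t/\Lambda)$ and $p=P-q$. Write $S=U(H_1\oplus H_2)$ with $U=(U_{ij})$ unitary on $P$ and $H_1\oplus H_2=|S|$. Let $U_{11}=V|U_{11}|$ with $V$ unitary on $p$, and put
$$x=V(p+|U_{11}|)^{-1}U_{21}^*,\qquad X=\begin{pmatrix}p&x\\0&q\end{pmatrix}.$$
Then $\|x\|\le1$. Since $U_{21}^*U_{21}=p-|U_{11}|^2$, we have $U_{11}+xU_{21}=V$. With $y=U_{12}+xU_{22}$, which has norm at most $2$, it follows that
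$$XSX^{-1}=\begin{pmatrix}p&0\\U_{21}V^*&q\end{pmatrix}
\begin{pmatrix}VH_1&0\\0&S'\end{pmatrix}
\begin{pmatrix}p&H_1^{-1}V^*yH_2-x\\0&q\end{pmatrix},$$
where $S'=(U_{22}-U_{21}V^*y)H_2$. The estimates follow from $\|H_1^{-1}\|\le\Lambda/t$ and $\|H_2\|\le t/\Lambda$.
\end{proof}

\begin{proposition}\label{summand}
If $S$ is any operator and $K$ is a thin operator, acting on orthogonal projections, then $S\oplus K$ is a product of two quasi-nilpotent operators on the sum of these projections.
\end{proposition}

\begin{proof}
Assume that $\|S\|,\|K\|\le1$, and put $t_n=2^{-10n}$ and $S_0=S$. Repeated use of Lemma \ref{scale} gives
$$S_n=X_n^{-1}L_n(J_n\oplus S_{n+1})R_nX_n,\qquad\|S_n\|\le t_n .$$
Split $K=K_*\oplus\bigoplus_{n\ge0}K_n$ into thin operators. Transferring to $K_*$ the part of $K_n$ with eigenvalues greater than $t_n$, we achieve $\|K_n\|\le t_n$, and all summands remain thin. The operator $K_*$ is factored by Lemma \ref{odo}.

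Put $\widehat S_n=S_n\oplus\bigoplus_{m\ge n}K_m$, and extend $X_n$, $L_n$ and $R_n$ by the identity to the added summands. By Proposition \ref{well}, $J_n\oplus K_n=A_nB_n$ with quasi-nilpotent $A_n$ and $B_n$ of norm at most $C32^{-n}$. Thus
$$\widehat S_n=X_n^{-1}L_n(A_nB_n\oplus\widehat S_{n+1})R_nX_n .$$
Consider the equations
\begin{align*}
Q_{1,n}&=X_n^{-1}L_n(A_n\oplus Q_{1,n+1})X_n,\\
Q_{2,n}&=X_n^{-1}(B_n\oplus Q_{2,n+1})R_nX_n .
\end{align*}
The multiplications occurring here increase norms by a factor of at most $16$. So successive substitution gives solutions in the form of absolutely convergent series, with
$$\|Q_{i,n}\|\le\sum_{m\ge n}16^{m-n+1}C32^{-m}=C32^{1-n}.$$
The numbers $\delta_n=\|\widehat S_n-Q_{1,n}Q_{2,n}\|$ satisfy $\delta_n\le32\delta_{n+1}$ and $\delta_n=O(32^{-2n})$. Hence $\delta_0=0$, that is, $\widehat S_0=Q_{1,0}Q_{2,0}$. Finally, $Q_{i,n}$ is similar to a triangular matrix whose diagonal entries are a quasi-nilpotent operator and $Q_{i,n+1}$. Therefore $\rho(Q_{i,0})\le\rho(Q_{i,n})\le\|Q_{i,n}\|\to0$.
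\end{proof}

\section{Products in factors of type $\II$}

An operator with determinant zero need not have a thin direct summand. We shall create one in a suitable Schur complement, using the following interpolation lemma.

\begin{lemma}\label{moments}
Suppose that $I,T,T^2,T^3$ are linearly independent. Then there is $\delta>0$ with the following property. Let $e$ be a projection with $\tau(e)<\delta$, let $x,y\in\cM e$, and let $a_{ij}^{(k)}\in e\cM e$ for $i,j\in\{1,2\}$ and $0\le k\le3$. Then there are $u_1,u_2,v_1,v_2\in\cM e$ such that, for all $i,j,k$ and $z\in\{x,y\}$,
$$v_i^*T^ku_j=a_{ij}^{(k)},\qquad z^*T^ku_j=0,\qquad v_i^*T^kz=0 .$$
\end{lemma}

\begin{proof}
The scalar matrix $\gamma=(\tau(T^{*m}T^k))_{m,k=0}^3$ is invertible. By Theorem \ref{wfy}, there is a projection $p\ne0$ with $pT^{*m}T^kp=\gamma_{mk}p$ for all $m,k$. Put $\delta=\tau(p)/34$.

Let $q$ be the supremum of the eight projections $l(T^kz)$, so that $\tau(q)\le8\tau(e)$. The four operators $qT^k$ vanish on a common subprojection of $p$ of trace at least $\tau(p)-32\tau(e)\ge2\tau(e)$. Let $u_1$ and $u_2$ be partial isometries with initial projection $e$ and with orthogonal ranges under this subprojection. Then $qT^ku_j=0$ and $u_i^*T^{*m}T^ku_j=\delta_{ij}\gamma_{mk}e$. It remains to put
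$$v_i^*=\sum_{j,k,m}(\gamma^{-1})_{km}\,a_{ij}^{(k)}u_j^*T^{*m}$$
and to note that $v_i^*q=0$.
\end{proof}

Here is our second main theorem.

\begin{theorem}\label{fin}
For an operator $T$ in a factor of type $\II$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is a product of two quasi-nilpotent operators.
\item[(b)] $T$ is a finite product of quasi-nilpotent operators.
\item[(c)] $\Delta(T)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Delta(Q)^n=\Delta(Q^n)\le\|Q^n\|$, a quasi-nilpotent operator has determinant zero. So (b) implies (c), and only the implication from (c) to (a) needs a proof. Non-injective operators are covered by Theorem \ref{nilfin} below, whose proof is independent of this section. Let $T$ be injective with $\Delta(T)=0$. An injective algebraic operator is invertible, so $T$ is not algebraic and Lemma \ref{moments} applies.

\emph{Step 1: a small corner.}
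Write $T=U|T|$ with $U$ unitary. Choose $t>0$ so small that $e=E_T(t)$ has trace less than $\delta$, and put $H=|T|e$. Let $K$ be the function of $H$ on $e$ obtained by rounding $H^{1/2}$ up to an integer power of $2$. By (c), $K$ is thin. Let $A$ be the positive function of $H$ with $H=KA^2$. Then $K^{1/2}/2\le A\le K^{1/2}$. By Lemma \ref{odo}, $K^{1/2}W$ is quasi-nilpotent for some unitary $W$ on $e$. Hence there is an invertible $\Theta$ on $e$ such that
$$Z=A\Theta$$
is quasi-nilpotent. Put $x=e$, $y=Ue$ and $b=\Theta^*(y^*x-A^2)\Theta$. Note that $x^*x=y^*y=e$, $Tx=yKA^2$ and $T^*y=xKA^2$.

\emph{Step 2: interpolation.}
With $u_j$ and $v_i$ from Lemma \ref{moments}, define
\begin{align*}
w&=yA+Tu_1,&\xi&=x+u_1KA,&f_2&=u_2-y(\Theta^*)^{-1},\\
\tilde w&=xA+T^*v_1,&\tilde\xi&=y+v_1KA,&g_2&=v_2-x(\Theta^*)^{-1}.
\end{align*}
Then $T\xi=wKA$ and $T^*\tilde\xi=\tilde wKA$. We prescribe $a_{11}^{(0)}=a_{11}^{(1)}=a_{12}^{(0)}=a_{21}^{(0)}=0$. This gives
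\begin{equation}\label{rel1}
\begin{gathered}
\tilde w^*\xi=\tilde\xi^*w=A,\qquad\tilde\xi^*\xi=y^*x,\\
\tilde\xi^*f_2=-(\Theta^*)^{-1},\qquad g_2^*\xi=-\Theta^{-1}.
\end{gathered}
\end{equation}
We also arrange that
\begin{equation}\label{rel2}
\begin{aligned}
\tilde w^*w&=e,&\tilde w^*f_2&=0,&g_2^*w&=0,&g_2^*f_2&=0,\\
\tilde w^*Tw&=K,&\tilde w^*Tf_2&=e,&g_2^*Tw&=e,&g_2^*Tf_2&=b.
\end{aligned}
\end{equation}
This is possible because each left-hand side is the sum of a term not involving $u_j,v_i$ and of one parameter that is still free. These parameters are $a_{11}^{(2)},a_{12}^{(1)},a_{21}^{(1)},a_{22}^{(0)}$ in the first row and $a_{11}^{(3)},a_{12}^{(2)},a_{21}^{(2)},a_{22}^{(1)}$ in the second.

Now put
\begin{align*}
f_1&=(wA-\xi)\Theta,&r&=Tw-wK,\\
g_1&=(\tilde wA-\tilde\xi)\Theta,&\tilde r&=T^*\tilde w-\tilde wK .
\end{align*}
Then $Tf_1=rZ$ and $T^*g_1=\tilde rZ$. From \eqref{rel1} and \eqref{rel2} we obtain, in this order,
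$$\tilde w^*f_1=g_1^*w=0,\qquad g_1^*f_1=b,\qquad g_1^*f_2=g_2^*f_1=e,$$
$$\tilde w^*r=\tilde r^*w=0,\qquad g_2^*r=\tilde r^*f_2=e,$$
$$g_1^*r=Z^*\tilde r^*w=0,\qquad\tilde r^*f_1=\tilde w^*rZ=0.$$
Introduce the rows
$$F=(f_1,\,f_2),\quad G=(g_1,\,g_2),\quad F'=(Tf_2,\,r),\quad G'=(T^*g_2,\,\tilde r)$$
and the matrices
$$B=\begin{pmatrix}b&e\\e&0\end{pmatrix},\qquad
B^{-1}=\begin{pmatrix}0&e\\e&-b\end{pmatrix},\qquad
C=\begin{pmatrix}0&e\\Z&0\end{pmatrix}.$$
The matrix $C$ is quasi-nilpotent, as $C^2=\operatorname{diag}(Z,Z)$. The relations above yield
\begin{equation}\label{rel3}
\begin{gathered}
G^*F=B,\qquad TF=F'C,\qquad T^*G=G'C,\\
G^*F'=C^*B,\qquad G'^*F=BC,
\end{gathered}
\end{equation}
as well as
\begin{equation}\label{rel4}
G^*w=0,\quad\tilde w^*F=0,\quad G'^*w=\begin{pmatrix}e\\0\end{pmatrix},\quad\tilde w^*F'=(e,\,0).
\end{equation}

\emph{Step 3: the Schur complement.}
Let
$$S=T-F'B^{-1}G'^*,\qquad\Pi=FB^{-1}G^*,\qquad\Pi'=w\tilde w^*.$$
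Then $\Pi$ and $\Pi'$ are idempotents with $\Pi\Pi'=\Pi'\Pi=0$. By \eqref{rel3}, $SF=0$ and $G^*S=0$. By \eqref{rel4},
$$Sw=Tw-r=wK,\qquad\tilde w^*S=\tilde w^*T-\tilde r^*=K\tilde w^*.$$
Hence $S\Pi=\Pi S=0$ and $S\Pi'=\Pi'S=wK\tilde w^*$.

Choose an invertible $Y\in\cM$ such that $Y\Pi Y^{-1}$ and $Y\Pi'Y^{-1}$ are self-adjoint. For instance, one can take the square root of $\sum\Pi_i^*\Pi_i$, where $\Pi_i$ runs over $\Pi$, $\Pi'$ and $I-\Pi-\Pi'$. The polar decomposition $Yw=V|Yw|$ has $|Yw|$ invertible on $e$ and $VV^*=Y\Pi'Y^{-1}$. So the part of $YSY^{-1}$ on $VV^*$ equals $V|Yw|K|Yw|^{-1}V^*$, which is similar on $VV^*$ to the thin operator $VKV^*$. Proposition \ref{summand}, applied on $I-Y\Pi Y^{-1}$, now gives $S=S_1S_2$ with quasi-nilpotent $S_1,S_2\in(I-\Pi)\cM(I-\Pi)$.

\emph{Step 4: the factorization.}
Define
$$Q_1=F'B^{-1}G^*+S_1,\qquad Q_2=FB^{-1}G'^*+S_2 .$$
Since $G^*S_2=0$ and $S_1F=0$, we have $Q_1Q_2=F'B^{-1}G'^*+S=T$. By \eqref{rel3},
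\begin{align*}
\Pi Q_1&=FB^{-1}C^*G^*,&Q_1(I-\Pi)&=S_1,\\
Q_2\Pi&=FCB^{-1}G^*,&(I-\Pi)Q_2&=S_2 .
\end{align*}
Thus $Q_1$ and $Q_2$ are triangular with respect to $\Pi$ and $I-\Pi$. The $n$-th powers of their first diagonal entries are $FB^{-1}C^{*n}G^*$ and $FC^nB^{-1}G^*$, so these entries are quasi-nilpotent. As $S_1$ and $S_2$ are quasi-nilpotent too, so are $Q_1$ and $Q_2$.
\end{proof}

An infinite-dimensional factor is either properly infinite or of type $\II$. Together with the result on matrices quoted in the introduction, Theorems \ref{inf} and \ref{fin} therefore settle the problem for all factors. In particular, we have the following consequence.

\begin{corollary}
In a factor not isomorphic to $M_2(\mathbb C)$, every finite product of quasi-nilpotent operators is a product of two quasi-nilpotent operators.
\end{corollary}

We do not know whether $\|Q_1\|\|Q_2\|=\|T\|$, or even a bound by a universal multiple of $\|T\|$, can be achieved in Theorem \ref{fin} for injective $T$. The constants in Section 3 are universal, but the norms of the elements $v_i$ in Lemma \ref{moments} depend on $T$.

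\section{Products of two nilpotent operators}

We close with the nilpotent versions of the two main theorems. The first of them extends \cite[Theorem 4.1]{DMN} and supplies the optimal norms.

\begin{theorem}
An operator $T$ in a properly infinite von Neumann algebra is a product of two nilpotent operators if and only if $E_T(0)\sim I\sim E_{T^*}(0)$. In this case, for every $\theta\in(0,1)$ there is a factorization $T=Q_1Q_2$ satisfying \eqref{moduli} and $Q_1^3=Q_2^3=0$.
\end{theorem}

\begin{proof}
If $Q^n=0$, then the projections $l(Q^{*k}E_Q(0))\precsim E_Q(0)$, $0\le k<n$, have supremum $I$. So $E_Q(0)\sim I$ by Lemma \ref{big}, and the necessity follows. For the sufficiency, repeat the proof of Theorem \ref{inf} with all $a_n$ equal to $0$.
\end{proof}

In the finite case the index of nilpotency has to depend on the size of the kernel.

\begin{theorem}\label{nilfin}
An operator $T$ in a factor of type $\II$ is a product of two nilpotent operators if and only if $\kappa=\tau(E_T(0))>0$. In this case, for every $\theta\in(0,1)$ there is a factorization $T=Q_1Q_2$ satisfying \eqref{moduli} in which both indices of nilpotency are less than $4/\kappa$. In every factorization into two nilpotent operators, both indices are at least $1/\kappa$.
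\end{theorem}

\begin{proof}
If $Q^n=0$, then the projections considered in the preceding proof show that $\tau(E_Q(0))\ge1/n$. Since the kernels of $T$ and $T^*$ have the same trace, this gives the necessity and the last assertion.

Let $\kappa>0$. Put $m=\lceil2/\kappa\rceil$ and $h=1/(2m)$, and choose a projection $c\le E_T(0)$ of trace $4h$. Define $B_1$ and $B_2$ as in the proof of Theorem \ref{inf}. Then $cB_1=cB_2=0$. Starting from $p_0=q_0=0$, we construct increasing projections $p_k$ and $q_k\le I-c$ of trace $2kh$, for $0\le k\le m-2$, such that $l(B_ip_k)\le q_k$ for $i=1,2$.

Suppose that $k<m-2$. The operators $B_i'=(I-q_k)B_i(I-p_k)$ have ranges under $s=I-c-q_k$, and $\tau(s)=\tau(I-p_k)-4h\ge2h$. So each of them vanishes on a subprojection of $I-p_k$ of trace $4h$. We can therefore choose first $a_k$ and then $b_k$, both under $I-p_k$ and of trace $h$, so that
$$B_1'a_k=0,\qquad B_2'b_k=0,\qquad a_kb_k=0,\qquad a_kB_2'^*B_1'b_k=0 .$$
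The projections $l(B_2'a_k)$ and $l(B_1'b_k)$ are orthogonal. Enlarge them to orthogonal projections $a_k'$ and $b_k'$ under $s$, each of trace $h$. Put $p_{k+1}=p_k+a_k+b_k$ and $q_{k+1}=q_k+a_k'+b_k'$.

At the end $q_{m-2}=I-c$. Let $W$ be a unitary that carries $a_k'$ onto $b_k$ and $b_k'$ onto $a_k$ for all $k$, and $c$ onto $I-p_{m-2}$. Then $WB_1$ and $WB_2$ leave all $p_k$ invariant and have ranges under $p_{m-2}$. The compression of $WB_1$ to $a_k+b_k$ annihilates $a_k$ and maps $b_k$ into $a_k$. For $WB_2$ the roles of $a_k$ and $b_k$ are interchanged. So these compressions have square zero, and $(WB_i)^{2m-3}=0$. As $2m-3<4/\kappa$, we may take $Q_1=(WB_2)^*$ and $Q_2=WB_1$.
\end{proof}

\end{document}
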